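\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}

\def\C{\mathbb{C}}
\def\Q{\mathbb{Q}}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\UU{\mathcal{U}}
\def\ZZ{\mathcal{Z}}
\def\MM{\mathcal{M}}
\def\a{\mathfrak{a}}
\def\c{\mathfrak{c}}
\def\g{\mathfrak{g}}
\def\h{\mathfrak{h}}
\def\k{\mathfrak{k}}
\def\m{\mathfrak{m}}
\def\n{\mathfrak{n}}
\def\p{\mathfrak{p}}
\def\s{\mathfrak{s}}
\def\u{\mathfrak{u}}
\def\ad{\operatorname{ad}}
\def\res{\operatorname{res}}
\def\pr{\operatorname{pr}}
\def\Hom{\operatorname{Hom}}
\def\sub{\subseteq}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title[The Harish-Chandra isomorphism]{A short proof of the Harish-Chandra isomorphism for supersymmetric spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

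\begin{abstract}
Reif, Sahi, Serganova and Sherman recently determined the algebra of eigenvalues of the invariant differential operators on a supersymmetric space. We give a short, self-contained proof of their theorem. The conditions attached to odd roots are read off from one two-term recursion in rank one, and surjectivity follows from a comparison of poles of formal power series. The proof assumes neither the classification of supersymmetric pairs nor the Chevalley restriction theorem.
\end{abstract}

\maketitle

\section{Introduction}

Harish-Chandra identified the center of the enveloping algebra of a reductive Lie algebra with an algebra of Weyl group invariant polynomials. He did the same for the invariant differential operators on a symmetric space, using the Weyl group of the restricted root system \cite{H}.

For Lie superalgebras, Weyl group invariance is not enough. By work of Sergeev \cite{S}, Kac \cite{K2} and Gorelik \cite{G}, every isotropic root imposes a further condition on the center, along a hyperplane. A common generalization of these theorems was proved by Reif, Sahi, Serganova and Sherman \cite{RSSS}. Our purpose is to give a simpler proof of it.

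\subsection{Invariant differential operators}
Let $\g$ be a finite-dimensional complex Kac--Moody Lie superalgebra, not necessarily indecomposable. Fix an even, nondegenerate, supersymmetric invariant form $(-,-)$ and an involution $\theta$ preserving it. Let $\k$ and $\p$ be the eigenspaces of $\theta$ for $1$ and $-1$, and let $\a\sub\p_{\bar0}$ be a Cartan subspace. The algebra of invariant differential operators, or of invariant distributions, is
\[
\ZZ=\ZZ_{(\g,\k)}:=(\UU\g/(\UU\g)\k)^{\k}.
\]

Denote by $\Delta\sub\a^*$ the set of nonzero weights of $\a$ on $\g$, the \emph{restricted roots}. Write $(m_{\alpha,0}|m_{\alpha,1})$ for the dimension of the weight space $\g_\alpha$, and put $n_\alpha=m_{\alpha,1}/2$. Call $\alpha$ \emph{singular} if $\g_\beta$ is purely odd for every $\beta\in\Delta\cap\Q\alpha$, and \emph{regular} otherwise. The reflections $r_\alpha$ in the regular roots generate the little Weyl group $W$. A \emph{positive system} is a set $\Delta^+=\{\alpha\in\Delta:\phi(\alpha)>0\}$, where $\phi\in\Hom(\Z\Delta,\R)$ vanishes on no root. It determines
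\[
\n=\bigoplus_{\alpha\in\Delta^+}\g_\alpha,\qquad
\rho=\frac12\sum_{\alpha\in\Delta^+}(m_{\alpha,0}-m_{\alpha,1})\alpha .
\]

As in \cite{RSSS}, we assume the Iwasawa decomposition $\g=\k\oplus\a\oplus\n$. The Harish-Chandra projection $HC:\UU\g/(\UU\g)\k\to S(\a)$ is the projection along $\n\UU\g$ followed by the antipode of $S(\a)$. View $S(\a)$ as the polynomial functions on $\a^*$. Let $J_\a$ be the algebra of all $f\in S(\a)$ that are invariant under the shifted action $\lambda\mapsto w(\lambda+\rho)-\rho$ of $W$ and satisfy
\begin{equation}\label{eq:cond}
f(\lambda+r\alpha)=f(\lambda-r\alpha)\qquad
\text{for }\alpha\in\Delta,\ \ (\lambda+\rho,\alpha)=0,\ \ r=1,\dots,n_\alpha .
\end{equation}

\begin{thm}[{\cite[Thm.~1.1]{RSSS}}]\label{thm:main}
The map $HC$ restricts to an isomorphism of algebras $\ZZ_{(\g,\k)}\xrightarrow{\sim}J_\a$.
\end{thm}

An earlier description of the image, in terms of subalgebras of low rank, is due to Alldridge \cite{A}, who used Berezin integration to prove $W$-invariance. The proof in \cite{RSSS} is algebraic. It relies on the classification of rank-one pairs, the description of the center of $\UU\g$, the density of highest weights of functions on $G/K$, and conjugacy results for simple systems. Both papers obtain surjectivity from the Chevalley restriction theorem for supersymmetric pairs \cite{AHZ,RSS}.

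None of these results is used below. Our inputs are the PBW theorem, two standard properties of the roots of $\g$ (Section~\ref{sec:pairs}), and the description of the symplectic invariants in an exterior algebra. We do not discuss the companion theorem of \cite{RSSS} on ghost distributions.

\subsection{Methods of proof}
After a shift by $\rho$, we show that the image for $(\g,\k)$ is the intersection of the images for the rank-one subpairs. There are three steps.

First, a polynomial on $\a^*$ has a unique $\k$-invariant formal extension in the directions normal to $\a$, with poles along the root hyperplanes. If it extends polynomially to the subpair of a root, there is no pole along the hyperplane of that root. This replaces the Chevalley theorem, whose explicit image we never need.

Second, we compute the image in rank one. For a regular root the Casimir element and the center of the subalgebra suffice. For a singular root $\alpha$, invariance is the recursion
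\[
(\lambda,\alpha)\,g_j(\lambda)=g_{j-1}(\lambda+\alpha)-g_{j-1}(\lambda-\alpha),\qquad 1\le j\le n_\alpha,
\]
and \eqref{eq:cond} is the condition for it to have a polynomial solution.

Third, every root hyperplane is a wall of some chamber, and crossing a wall does not change the shifted projection. This transfers the rank-one conditions to $(\g,\k)$.

Several of the ideas have earlier sources. The reduction to rank one is Lepowsky's \cite{L}, and is used in \cite{A,RSSS}. Independence of the positive system, and the supertrace argument in Proposition~\ref{prop:wall}, appear in \cite{RSSS}. Lemma~\ref{lem:formal} is a formal version of Harish-Chandra's construction of radial components. The poles of radial components are the main tool of \cite{AHZ}, and removing poles one hyperplane at a time is also the method of \cite{K2,G}. Our recursion is an enveloping algebra analogue of one in \cite[\S3]{RSS}, and explicit rank-one invariants were found in \cite{A}. Finally, conditions of the form \eqref{eq:cond} and their expression by divided differences come from the theory of Baker--Akhiezer functions (see \cite{CV,F}), so we claim no novelty for Lemma~\ref{lem:delta}.

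\subsection{Outline of paper}
Section~\ref{sec:roots} treats restricted roots and Section~\ref{sec:poly} the invariance conditions. Section~\ref{sec:proj} contains the first step above, and with it the injectivity of $HC$. In Section~\ref{sec:dist} we carry out the other two steps and prove Theorem~\ref{thm:main}.

\section{Supersymmetric pairs and restricted roots}\label{sec:roots}

\subsection{Supersymmetric pairs}\label{sec:pairs}
The Iwasawa decomposition says that the centralizer of $\a$ is $\c=\m\oplus\a$ with $\m\sub\k$. The two summands are orthogonal, so the form is nondegenerate on each. For $\lambda\in\a^*$ let $h_\lambda\in\a$ be the linear function $(\lambda,-)$ on $\a^*$. We assume $\Delta\ne\emptyset$, since otherwise $\p=\a$ and the theorem is trivial.

The Lie algebra $\g_{\bar0}$ is reductive. Choose a Cartan subalgebra $\h\supseteq\a$ of it. Then $\h=\a\oplus(\h\cap\m)$ is $\theta$-stable. We use two facts about the $\h$-roots of $\g$.
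\begin{enumerate}
\item[(R1)] The root spaces are one-dimensional, and the roots are integral combinations of linearly independent simple roots.
\item[(R2)] A set of pairwise orthogonal odd isotropic roots, no two of them opposite, is linearly independent.
\end{enumerate}
Both can be read off from the root systems in \cite[\S2.5]{K1}. For (R2), the odd isotropic roots of $\mathfrak{gl}$, $\mathfrak{sl}$ and $\mathfrak{osp}$ have the form $\pm\varepsilon_i\pm\delta_j$, and two nonproportional ones are orthogonal only if they share neither $i$ nor $j$. In the three exceptional superalgebras, two nonproportional ones are never orthogonal.

Each restricted root, extended by zero on $\h\cap\m$, equals $\frac12(\tau-\theta\tau)$ for an $\h$-root $\tau$. Hence (R1) gives $\Delta\cap\C\alpha=\Delta\cap\Q\alpha$ for $\alpha\in\Delta$.

\subsection{Rank-one subalgebras}
For $\alpha\in\Delta\cup\{0\}$ put
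\[
\g(\alpha)=\c\oplus\bigoplus_{\beta\in\Delta\cap\Q\alpha}\g_\beta=\k(\alpha)\oplus\p(\alpha).
\]
This is a $\theta$-stable subalgebra on which the form is nondegenerate, and $\g(0)=\c$. For $\alpha\in\Delta$, let $\n(\alpha)$ be the sum of the $\g_\beta$ with $\beta\in\Q_{>0}\alpha$, and let $\rho_\alpha\in\Q\alpha$ be the corresponding Weyl vector. Then $\g(\alpha)=\k(\alpha)\oplus\a\oplus\n(\alpha)$.

Since $\theta\g_\alpha=\g_{-\alpha}$, the formula $\omega(x,y)=(y,\theta x)$ defines an even, nondegenerate, supersymmetric form on $\g_\alpha$. In particular $n_\alpha$ is an integer. Pairing with elements of $\a$ shows that for $x,y\in\g_\alpha$,
\begin{equation}\label{eq:bracket}
[y,\theta x]\in\omega(x,y)h_\alpha+\m,
\qquad\text{hence}\qquad
[y,\theta x]-[\theta y,x]=2\omega(x,y)h_\alpha .
\end{equation}
Thus $h_\alpha\in[\g_\alpha,\g_{-\alpha}]$.

If $\alpha$ is regular, there are a root $\beta\in\Q\alpha$ and an even $e\in\g_\beta$ with $\omega(e,e)\neq0$, and then $[e,\theta e]=\omega(e,e)h_\beta$. It follows that $(\alpha,\alpha)\ne0$. Otherwise $e,\theta e,h_\beta$ would span a Heisenberg algebra, and $h_\beta$ would be a nonzero element of $[\g_{\bar0},\g_{\bar0}]$ that is both nilpotent and semisimple.

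\subsection{Singular roots}

\begin{lemma}\label{lem:sing}
Let $\alpha$ be singular, and put $c=(\alpha,\alpha)$.
\begin{enumerate}
\item We have $[\g_\alpha,\g_\alpha]=0$, and for $u,v,w\in\g_\alpha$,
\begin{equation}\label{eq:triple}
[[\theta u,v],w]=c\,\bigl(\omega(u,v)w-\omega(u,w)v-\omega(v,w)u\bigr).
\end{equation}
\item We have $\Delta\cap\Q\alpha=\{\pm\alpha\}$. If $c=0$, then $n_\alpha=1$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $\beta,\beta'\in\Delta\cap\Q\alpha$ and $\beta+\beta'\ne0$, then $[\g_\beta,\g_{\beta'}]$ is an even subspace of $\g_{\beta+\beta'}$, and so is zero.

(1) Since $[v,w]=0$, the Jacobi identity makes the left side of \eqref{eq:triple} antisymmetric in $v,w$. By \eqref{eq:bracket}, it decreases by $2c\,\omega(u,v)w$ when $u$ and $v$ are exchanged. The right side has the same two properties. The difference is therefore symmetric in $u,v$ and antisymmetric in $v,w$, so it vanishes.

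(2) For distinct roots $\beta,\beta'\in\Q_{>0}\alpha$, both $\g_\beta$ and $\g_{-\beta}$ commute with $\g_{\beta'}$. Hence
\begin{equation}\label{eq:commute}
[[\g_\beta,\g_{-\beta}],\g_{\beta'}]=0 .
\end{equation}
This gives $(\beta,\beta')=0$, which is impossible if $c\ne0$.

Now let $c=0$. By (1), equation \eqref{eq:commute} also holds for $\beta=\beta'$. So the set $X$ of $\h$-roots of $\n(\alpha)$ consists of pairwise orthogonal odd isotropic roots, and it is linearly independent by (R2). The involution $-\theta$ permutes $X$, and each $\tau-\theta\tau$ with $\tau\in X$ is a multiple of $\alpha$ extended by zero. Two distinct orbits would thus give a linear relation. Hence $\dim\n(\alpha)=|X|\le2$. Since $\g_\alpha$ is symplectic, $\n(\alpha)=\g_\alpha$ has dimension $2$.
\end{proof}

\section{Invariant polynomials}\label{sec:poly}

It is convenient to remove the shift by $\rho$. For $\alpha$ regular, let $J_\alpha=S(\a)^{r_\alpha}$. For $\alpha$ singular, let $J_\alpha$ consist of the $f\in S(\a)$ for which
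\[
d_rf(\lambda):=f(\lambda+r\alpha)-f(\lambda-r\alpha)
\]
vanishes on the hyperplane $\alpha^\perp\sub\a^*$ for $r=1,\dots,n_\alpha$. Each $J_\alpha$ is stable under $\lambda\mapsto-\lambda$ and under translation by elements of $\alpha^\perp$. For regular $\alpha$, condition \eqref{eq:cond} follows from shifted invariance under $r_\alpha$. Therefore
\begin{equation}\label{eq:J}
J_\a=\{f(\,\cdot+\rho):f\in J\},\qquad\text{where } J:=\bigcap_{\alpha\in\Delta}J_\alpha .
\end{equation}

Define an operator on rational functions by $\delta_\alpha f=d_1f/h_\alpha$.

\begin{lemma}\label{lem:delta}
Let $\alpha$ be singular and $f\in S(\a)$. Then $f\in J_\alpha$ if and only if $\delta_\alpha^jf$ is a polynomial for $j=1,\dots,n_\alpha$.
\end{lemma}

\begin{proof}
The function $\delta_\alpha f$ is a polynomial exactly when $d_1f$ vanishes on $\alpha^\perp$. By Lemma~\ref{lem:sing}, this settles the case $(\alpha,\alpha)=0$. If $(\alpha,\alpha)\ne0$ and $\delta_\alpha f$ is a polynomial, then on $\alpha^\perp$ we have $d_0f=d_1f=0$ and
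\[
r(\alpha,\alpha)\,d_r(\delta_\alpha f)=d_{r+1}f-d_{r-1}f\qquad(r\ge1).
\]
So $f$ satisfies the conditions for $r\le n$ if and only if $\delta_\alpha f$ satisfies them for $r\le n-1$. Induction on $n$ finishes the proof.
\end{proof}

\section{The Harish-Chandra projection and the restriction map}\label{sec:proj}

This section uses only the form, the $\a$-weight decomposition and the equality $\c=\m\oplus\a$. Its results therefore apply to each $\g(\alpha)$ as well as to $\g$.

\subsection{The shifted projection}
Put $\MM=\UU\g/(\UU\g)\k$. By PBW, $\MM\cong\UU\n\otimes S(\a)$, so $\MM=S(\a)\oplus\n\MM$. Let $P:\MM\to S(\a)$ be the projection, and define
\[
\gamma:\ZZ\to S(\a),\qquad\gamma(z)(\lambda)=P(z)(\lambda+\rho).
\]
If $u\in\UU\g$ and $z\in\ZZ$, then $\k z=0$ and $[\a,\n]\sub\n$ give $P(uz)=P(u)P(z)$. So $\gamma$ and $HC$ are algebra homomorphisms on $\ZZ$. They are related by $HC(z)(\lambda)=\gamma(z)(-\lambda-\rho)$. In view of \eqref{eq:J}, Theorem~\ref{thm:main} is equivalent to the statement that \emph{$\gamma$ is injective with image $J$}.

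\subsection{Formal invariants}
Let $\s$ be the span of the vectors $x-\theta x$ with $x\in\g_\beta$, $\beta\in\Delta$. It is the orthogonal complement of $\a$ in $\p$. Let $\res:S(\p)\to S(\a)$ be the algebra homomorphism that fixes $\a$ and kills $\s$.

For $\alpha\in\Delta\cup\{0\}$, put $\s(\alpha)=\s\cap\g(\alpha)$, and let $R_\alpha$ be the ring obtained from $S(\a)$ by inverting all $h_\beta$ with $\beta\in\Delta\setminus\Q\alpha$. Write $R_\alpha[[\s]]=\prod_{j\ge0}R_\alpha\otimes S^j(\s)$. The adjoint action of $\k$ on $S(\p)=S(\a)\otimes S(\s)$ is by superderivations that lower the degree in $\s$ by at most one. It therefore extends to $R_\alpha[[\s]]$.

Let $\k'$ and $\s'$ be the intersections of $\k$ and $\p$ with $\bigoplus_{\beta\in\Delta\setminus\Q\alpha}\g_\beta$. Then $\k=\k(\alpha)\oplus\k'$ and $\s=\s(\alpha)\oplus\s'$. Setting $\s'$ to zero defines an algebra homomorphism
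\[
\pr:R_\alpha[[\s]]\longrightarrow B:=R_\alpha[[\s(\alpha)]].
\]
It is $\k(\alpha)$-equivariant, because $\p(\alpha)$ and $\s'$ are $\k(\alpha)$-stable.

\begin{lemma}\label{lem:formal}
The map $\pr$ restricts to a bijection $R_\alpha[[\s]]^{\k}\to B^{\k(\alpha)}$.
\end{lemma}

\begin{proof}
Let $x\in\g_\beta$ and $y\in\g_{\beta'}$ with $\beta,\beta'\in\Delta^+$. By \eqref{eq:bracket}, the $\a$-component of $[y+\theta y,x-\theta x]$ is $-2\omega(x,y)h_\beta$ if $\beta=\beta'$, and it is zero otherwise. So there are homogeneous bases $y_1,\dots,y_N$ of $\k'$ and $\xi_1,\dots,\xi_N$ of $\s'$ such that the matrix $(\pr[y_a,\xi_b])$, reduced modulo $\s(\alpha)$, is diagonal with entries $h_\beta$, $\beta\notin\Q\alpha$. These entries are units of $R_\alpha$. By the geometric series, the matrix has an inverse $(C_{ab})$ over $B$. The elements $\eta_b=\sum_a\xi_aC_{ab}$ form a homogeneous basis of the $B$-module $\s'\otimes B$, and
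\[
\pr(y_a\cdot\eta_b)=\delta_{ab}.
\]

Let $I,L$ run over the multi-indices whose entries at odd basis vectors are at most one. Every $F\in R_\alpha[[\s]]$ has a unique expansion $F=\sum_L\eta^Lb_L$ with $b_L\in B$. Since $\pr$ kills each $\eta_b$, the Leibniz rule gives
\[
\pr(y^I\cdot F)=\pm I!\,b_I+\bigl(\text{terms depending only on the $b_L$ with $|L|<|I|$}\bigr).
\]
This system is triangular. Hence $F$ is determined by the elements $\pr(y^I\cdot F)\in B$, and these may be prescribed arbitrarily.

If $F$ is $\k$-invariant, they vanish for $I\ne0$, so $F$ is determined by $\pr F$. Conversely, given $G\in B^{\k(\alpha)}$, take $F$ with $\pr F=G$ and $\pr(y^I\cdot F)=0$ for $I\ne0$. By PBW, $\UU\k=\bigoplus_I\UU\k(\alpha)\,y^I$. The equivariance of $\pr$ then shows that $\pr(u\cdot F)=0$ for every $u$ in the augmentation ideal of $\UU\k$. For $y\in\k$ we get $\pr(y^I\cdot(y\cdot F))=0$ for all $I$, and therefore $y\cdot F=0$.
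\end{proof}

For $\alpha=0$ the lemma shows that an element of $R_0[[\s]]^\k$ is determined by its constant term in $R_0$. In particular, $\res$ is injective on $S(\p)^\k$. Put
\[
I_\a=\res\bigl(S(\p)^\k\bigr),\qquad I_\alpha=\res\bigl(S(\p(\alpha))^{\k(\alpha)}\bigr).
\]

\begin{prop}\label{prop:glue}
A homogeneous polynomial that lies in $I_\alpha$ for all $\alpha\in\Delta$ lies in $I_\a$.
\end{prop}

\begin{proof}
Let $f$ be such a polynomial, of degree $d$. For each $\alpha\in\Delta$, it is the constant term of an element of $S(\p(\alpha))^{\k(\alpha)}$. By Lemma~\ref{lem:formal}, it is then the constant term of some $F_\alpha\in R_\alpha[[\s]]^\k\sub R_0[[\s]]^\k$. Having the same constant term, all the $F_\alpha$ are one and the same series $F$. The coefficients of $F$ lie in $\bigcap_{\alpha\in\Delta}R_\alpha$, which is $S(\a)$ by unique factorization. So $F$ is a formal sum of homogeneous elements of $S(\p)$. As $\k$ preserves degrees in $S(\p)$, the component of degree $d$ is invariant, and it restricts to $f$.
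\end{proof}

\subsection{Leading terms and injectivity}
The \emph{leading term} of a nonzero polynomial is its homogeneous component of highest degree.

\begin{lemma}\label{lem:lead}
The algebra $\ZZ$ is purely even and $\gamma$ is injective. For $z\ne0$, the leading term of $\gamma(z)$ does not depend on $\Delta^+$. The leading terms that occur are exactly the nonzero homogeneous elements of $I_\a$.
\end{lemma}

\begin{proof}
By PBW, symmetrization gives an isomorphism of $\k$-modules $S(\p)\to\MM$. Let $z\ne0$ correspond to $F\in S(\p)^\k$, and let $F_d$ be the leading term of $F$, of degree $d$. Since $x-\theta x=2x-(x+\theta x)$, we have $\s\sub\n+\k$. By PBW again, $P(z)$ and $\gamma(z)$ are congruent to $\res F_d$ modulo polynomials of degree less than $d$. Now $F_d$ is invariant, so $\res F_d\ne0$, and this is the leading term of $\gamma(z)$. Every nonzero homogeneous invariant occurs as some $F_d$. Finally, $\gamma$ kills odd elements, so $\ZZ$ is even.
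\end{proof}

\section{Invariant distributions}\label{sec:dist}

For $\alpha\in\Delta$, let $\MM_\alpha$, $\ZZ_\alpha$ and $\gamma_\alpha$ be the objects $\MM$, $\ZZ$ and $\gamma$ for the pair $(\g(\alpha),\k(\alpha))$ and the subalgebra $\n(\alpha)$. Both $\gamma_\alpha$ and $\gamma_{-\alpha}$ are defined on $\ZZ_\alpha$.

\subsection{Rank one}
Fix $\alpha\in\Delta$, and put $c=(\alpha,\alpha)$ and $q(\lambda)=(\lambda,\lambda)$. The subspace $\ker\alpha\sub\a$ and the Casimir element $\Omega$ of $\g(\alpha)$ are central in $\UU\g(\alpha)$. They generate a subalgebra $\mathcal C$ of $\ZZ_\alpha$. Commuting the positive root vectors in $\Omega$ to the left gives the usual formula $P(\Omega)=q-2h_{\rho_\alpha}$. Since $\rho_{-\alpha}=-\rho_\alpha\in\Q\alpha$, we obtain
\[
\gamma_{\pm\alpha}(\Omega)=q-(\rho_\alpha,\rho_\alpha),\qquad
\gamma_{\pm\alpha}(h)=h\quad(h\in\ker\alpha).
\]
Thus $\gamma_\alpha$ and $\gamma_{-\alpha}$ agree on $\mathcal C$, and they map it onto
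\[
A:=S(\ker\alpha)[q].
\]
If $c\ne0$, then $A=S(\ker\alpha)[h_\alpha^2]=S(\a)^{r_\alpha}$.

\begin{prop}\label{prop:rankone}
We have $\gamma_\alpha(\ZZ_\alpha)=J_\alpha$.
\end{prop}

\begin{proof}
\emph{Regular case.} The image contains $A=J_\alpha$. Take an even $e\in\g_\beta$, $\beta\in\Q\alpha$, with $\omega(e,e)\ne0$, and put $y=e+\theta e\in\k(\alpha)$. Then $\ad y$ kills $\ker\alpha$, and
\[
[y,h_\beta]=-(\beta,\beta)(e-\theta e),\qquad[y,e-\theta e]=-2\omega(e,e)h_\beta .
\]
Rescale $e$ so that $(\ad y)^2h_\beta=-\pi^2h_\beta$. Then $\exp(\ad y)$ acts on $\a$ as $r_\alpha$. It also preserves the orthogonal complement $\s(\alpha)$ and fixes every $\k(\alpha)$-invariant. Hence $I_\alpha\sub A$. By Lemma~\ref{lem:lead}, the leading term of each nonzero element of the image lies in $A$. Subtracting it and using induction on the degree, we see that the image is $A$.

\emph{Singular case.} Put $V=\g_\alpha$ and $n=n_\alpha$. By Lemma~\ref{lem:sing},
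\[
\MM_\alpha\cong\textstyle\bigwedge V\otimes S(\a),\qquad
\k(\alpha)=\m\oplus\{u+\theta u:u\in V\},\qquad\rho_\alpha=-n\alpha .
\]
Choose a symplectic basis $e_1,\dots,e_n,e_1',\dots,e_n'$ of $V$ with $\omega(e_i,e_j')=\delta_{ij}$, and let $E=\sum_ie_ie_i'$. The subalgebra $\m$ acts on $\MM_\alpha$ through its adjoint action on $V$. Its even part preserves $\omega$, and its odd part kills the purely odd space $V$. Hence $[\m,E]=0$, and $\m$ kills every element of the form
\begin{equation}\label{eq:ansatz}
z=\sum_{j=0}^nE^jf_j,\qquad f_j\in S(\a).
\end{equation}

Every $z\in\ZZ_\alpha$ has this form. If $c=0$, this holds because $n=1$ and $z$ is even. If $c\ne0$, then by \eqref{eq:triple} the element $[\theta u,v]+[\theta v,u]\in\m$ acts on $V$ by $w\mapsto-2c(\omega(u,w)v+\omega(v,w)u)$. These operators span $\mathfrak{sp}(V)$, whose invariants in $\bigwedge V$ are spanned by the powers of $E$.

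It remains to apply $u+\theta u$ to \eqref{eq:ansatz}. We first compute in $\UU\g(\alpha)$, modulo the left ideal generated by $\m$. This ideal is stable under right multiplication by $E$ and by $\a$. Using \eqref{eq:bracket}, \eqref{eq:triple} and $\sum_i(\omega(u,e_i)e_i'-\omega(u,e_i')e_i)=-u$, we find
\[
[\theta u,E]=\sum_i\Bigl([[\theta u,e_i],e_i']+e_i'[\theta u,e_i]-e_i[\theta u,e_i']\Bigr)
\equiv-u\bigl(h_\alpha+(n+1)c\bigr).
\]
Since $h_\alpha E=E(h_\alpha+2c)$, it follows that
\[
[\theta u,E^j]\equiv-uE^{j-1}\sum_{i=0}^{j-1}\bigl(h_\alpha+(n+1+2i)c\bigr)
=-j\,uE^{j-1}\bigl(h_\alpha+(n+j)c\bigr).
\]
In $\MM_\alpha$ we also have, for $f\in S(\a)$,
\[
(\theta u)f=f(\,\cdot+\alpha)\,\theta u=-f(\,\cdot+\alpha)\,u=-u\,f(\,\cdot+2\alpha).
\]
Together these give
\[
(u+\theta u)E^jf=uE^j\bigl(f-f(\,\cdot+2\alpha)\bigr)-j\,uE^{j-1}\bigl(h_\alpha+(n+j)c\bigr)f .
\]
For $u\ne0$, the elements $u,uE,\dots,uE^{n-1}$ are linearly independent, and $uE^n=0$. So \eqref{eq:ansatz} is invariant if and only if
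\[
f_{j-1}(\lambda)-f_{j-1}(\lambda+2\alpha)=j\,\bigl(\lambda+(n+j)\alpha,\alpha\bigr)f_j(\lambda),\qquad1\le j\le n .
\]
In terms of $g_j(\lambda)=(-1)^jj!\,f_j(\lambda-(n+j)\alpha)$, these equations read
\[
g_j=\delta_\alpha g_{j-1},\qquad1\le j\le n,
\]
and $g_0=\gamma_\alpha(z)$. Thus a polynomial $g$ is in the image if and only if $\delta_\alpha g,\dots,\delta_\alpha^ng$ are polynomials. By Lemma~\ref{lem:delta}, the image is $J_\alpha$.
\end{proof}

\begin{lemma}\label{lem:sign}
We have $\gamma_\alpha=\gamma_{-\alpha}$.
\end{lemma}

\begin{proof}
Let $z\in\ZZ_\alpha$, and put $f=\gamma_\alpha(z)$ and $f'=\gamma_{-\alpha}(z)$. If $f\in A$, then $z\in\mathcal C$ by injectivity, and so $f'=f$. We reduce to this case using multiplicativity.

Suppose $c\ne0$. After subtracting an element of $\mathcal C$ from $z$, we may assume $r_\alpha f=-f$. Then $\gamma_\alpha(z^2)=f^2\in A$, so $(f')^2=f^2$ and $f'=\pm f$. Comparing leading terms by Lemma~\ref{lem:lead} gives $f'=f$.

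Suppose $c=0$, so that $h_\alpha\in\ker\alpha$. Choose $t\in\a$ with $\alpha(t)=1$. The function $q-2th_\alpha$ is invariant under translation by $\C\alpha$, so it lies in $S(\ker\alpha)$. Hence $th_\alpha\in A$. Since $S(\a)=S(\ker\alpha)[t]$, we get $\gamma_\alpha(h_\alpha^kz)=h_\alpha^kf\in A$ for large $k$. Therefore $h_\alpha^kf'=h_\alpha^kf$.
\end{proof}

\subsection{Changing positive systems}

\begin{prop}\label{prop:wall}
The map $\gamma$ does not depend on $\Delta^+$, and $\gamma(\ZZ)\sub J$.
\end{prop}

\begin{proof}
Positive systems correspond to the chambers cut out of $\Hom(\Z\Delta,\R)$ by the hyperplanes $\phi(\alpha)=0$. Fix $\alpha\in\Delta$, and let $\phi$ be any point of its hyperplane that lies on no other one. Put
\[
\u=\bigoplus_{\phi(\beta)>0}\g_\beta,\qquad
\sigma=\frac12\sum_{\phi(\beta)>0}(m_{\beta,0}-m_{\beta,1})\beta .
\]
The two chambers adjacent to $\phi$ have subalgebras $\n_\pm=\u\oplus\n(\pm\alpha)$ and Weyl vectors $\sigma+\rho_{\pm\alpha}$. Write $\gamma_\pm$ for their shifted projections.

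By PBW, $\MM=\MM_\alpha\oplus\u\MM$. Both summands are $\g(\alpha)$-stable, because $[\g(\alpha),\u]\sub\u$. So the component $z_\alpha\in\MM_\alpha$ of an element $z\in\ZZ$ lies in $\ZZ_\alpha$. Since $\u\MM\sub\n_\pm\MM$,
\begin{equation}\label{eq:wall}
\gamma_\pm(z)(\lambda)=\gamma_{\pm\alpha}(z_\alpha)(\lambda+\sigma).
\end{equation}
Lemma~\ref{lem:sign} now gives $\gamma_+=\gamma_-$. Any two chambers are joined by a sequence of such crossings, so $\gamma$ is independent of $\Delta^+$.

The number $2(\sigma,\alpha)$ is the supertrace of $h_\alpha$ on the $\g(\alpha)$-module $\u$. It vanishes because $h_\alpha\in[\g_\alpha,\g_{-\alpha}]$. Thus translation by $\sigma$ preserves $J_\alpha$, and \eqref{eq:wall} together with Proposition~\ref{prop:rankone} gives $\gamma(z)\in J_\alpha$. The root $\alpha$ was arbitrary, so $\gamma(z)\in J$.
\end{proof}

\subsection{Surjectivity}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
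By Lemma~\ref{lem:lead} and Proposition~\ref{prop:wall}, $\gamma$ embeds $\ZZ$ in $J$. Let $f\in J$ be nonzero, with leading term $\bar f$. For every $\alpha\in\Delta$ we have $f\in\gamma_\alpha(\ZZ_\alpha)$ by Proposition~\ref{prop:rankone}, and so $\bar f\in I_\alpha$ by Lemma~\ref{lem:lead} applied to $\g(\alpha)$. Proposition~\ref{prop:glue} gives $\bar f\in I_\a$. Hence $\bar f$ is the leading term of $\gamma(z)$ for some $z\in\ZZ$. The difference $f-\gamma(z)$ lies in $J$ and has smaller degree than $f$. By induction on the degree, $\gamma(\ZZ)=J$.
\end{proof}

\begin{thebibliography}{RSSS}

\bibitem[A]{A} A.~Alldridge, \emph{The Harish-Chandra isomorphism for reductive symmetric superpairs}, Transform. Groups \textbf{17} (2012); arXiv:1004.0732.

\bibitem[AHZ]{AHZ} A.~Alldridge, J.~Hilgert and M.~R.~Zirnbauer, \emph{Chevalley's restriction theorem for reductive symmetric superpairs}, J. Algebra \textbf{323} (2010); arXiv:0812.3530.

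\bibitem[CV]{CV} O.~A.~Chalykh and A.~P.~Veselov, \emph{Commutative rings of partial differential operators and Lie algebras}, Comm. Math. Phys. \textbf{126} (1990), 597--611.

\bibitem[F]{F} M.~Feigin, \emph{Bispectrality for deformed Calogero--Moser--Sutherland systems}, J. Nonlinear Math. Phys. \textbf{12} (2005), suppl.~2; arXiv:math-ph/0503020.

\bibitem[G]{G} M.~Gorelik, \emph{The Kac construction of the centre of $U(\mathfrak g)$ for Lie superalgebras}, J. Nonlinear Math. Phys. \textbf{11} (2004), no.~3.

\bibitem[H]{H} Harish-Chandra, \emph{Spherical functions on a semisimple Lie group, I}, Amer. J. Math. \textbf{80} (1958), 241--310.

\bibitem[K1]{K1} V.~G.~Kac, \emph{Lie superalgebras}, Adv. Math. \textbf{26} (1977), 8--96.

\bibitem[K2]{K2} V.~G.~Kac, \emph{Laplace operators of infinite-dimensional Lie algebras and theta functions}, Proc. Nat. Acad. Sci. U.S.A. \textbf{81} (1984), 645--647.

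\bibitem[L]{L} J.~Lepowsky, \emph{On the Harish-Chandra homomorphism}, Trans. Amer. Math. Soc. \textbf{208} (1975), 193--218.

\bibitem[RSS]{RSS} S.~Reif, S.~Sahi and V.~Serganova, \emph{Restriction theorems and root systems for symmetric superspaces}, arXiv:2401.04652.

\bibitem[RSSS]{RSSS} S.~Reif, S.~Sahi, V.~Serganova and A.~Sherman, \emph{The Harish-Chandra isomorphism for supersymmetric spaces and ghost distributions}, arXiv:2606.11407.

\bibitem[S]{S} A.~Sergeev, \emph{The invariant polynomials on simple Lie superalgebras}, Represent. Theory \textbf{3} (1999), 250--280.

\end{thebibliography}

\end{document}
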